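\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spec}{sp}

\begin{document}
\title[Operator algebras from abelian algebras]{Operator algebras from abelian algebras and a group law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the families of abelian $C^*$-algebras, glued along subalgebras, that arise as the abelian subalgebras of a unital $C^*$-algebra. They are those whose unitaries carry a group law for which commuting means lying in a common member of the family, $\|1-u^{-1}v\|$ is a complete metric, and the functional calculus is continuous and commutes with conjugation. No sum of non-commuting elements is assumed. This gives an equivalence with the category of unital $C^*$-algebras, and a corresponding characterization of von Neumann algebras. For a von Neumann algebra without type $I_2$ summand, these group laws are exactly its orientations. We also disprove the conjecture of Flori and Fritz that the conjugation action alone determines the $*$-homomorphisms.
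\end{abstract}

\maketitle

\section{Introduction}

Suppose that a family of abelian $C^*$-algebras is glued together along common subalgebras. When is it the family of all abelian subalgebras of an operator algebra, and what must be added to the family to single that algebra out? We answer both questions, for unital $C^*$-algebras and for von Neumann algebras.

For a von Neumann algebra $\M$ without type $I_2$ summand, D\"oring and Harding \cite{DH} showed that the poset of abelian von Neumann subalgebras determines the Jordan product. It does not determine the associative product, since $\M$ and its opposite need not be isomorphic \cite{Connes75}. They ended their paper by asking which further data would recover $\M$ itself. Their theorem, like its extensions by Hamhalter \cite{Ham11,Ham15}, compares two algebras that are given in advance.

Here no algebra is given. We start from a {\em piecewise $C^*$-algebra}, that is, a set $X$ covered compatibly by abelian $C^*$-algebras called {\em contexts}. Each element has a norm and a functional calculus, but two elements can be added or multiplied only if they share a context. The only thing we add is a way of multiplying unitaries.

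\begin{maintheorem}
A piecewise $C^*$-algebra $X$ is the set of normal elements of a unital $C^*$-algebra, with the unital abelian $C^*$-subalgebras as contexts, if and only if its unitaries carry a group law with the following properties, where $f$ ranges over the continuous maps $\T\to\T$.
\begin{enumerate}
\item[(G1)] The law extends the multiplication of each context, and every set of pairwise commuting unitaries lies in a context.
\item[(G2)] $f(v\cdot u\cdot v^{-1})=v\cdot f(u)\cdot v^{-1}$.
\item[(G3)] $d(u,v)=\|1-u^{-1}\cdot v\|$ is a complete metric, in which $u\mapsto f(u)$ is continuous.
\end{enumerate}
For each such law there is exactly one such $C^*$-algebra in which $u\cdot v=uv$ whenever $v$ is connected to $1$. The piecewise $C^*$-algebras with such a law form a category equivalent to that of unital $C^*$-algebras.
\end{maintheorem}

Von Neumann algebras are obtained exactly when the maximal contexts are von Neumann algebras and there are enough normal states (Corollary~\ref{cor:vN}). Then $u\cdot v=uv$ for all unitaries. For $\M$ without type $I_2$ summand, the possible laws are $zuv+(1-z)vu$ with $z$ a central projection (Corollary~\ref{cor:orient}). So the group law adds precisely an orientation to the invariant of \cite{DH}.

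A description of this kind has been an aim of the topos approach to quantum theory, which treats a quantum system as the family of its classical parts; see the survey \cite{Heunen17}. Complete invariants built on that family are known. D\"oring \cite{Doring} gave two for von Neumann algebras, and Heunen and Reyes \cite{HR} embedded the $AW^*$-algebras as a full subcategory of their active lattices. These results do not say which abstract objects come from algebras. Heunen \cite{Heunen14} treated that question, for a category of abelian subalgebras, in the abelian and type I cases. The work closest to ours is that of Flori and Fritz \cite{FF}. They proposed to axiomatize $C^*$-algebras as piecewise $C^*$-algebras on which the unitaries act by conjugation, conjectured that the resulting functor is fully faithful, and asked if it is an equivalence. We show that it is neither full nor essentially surjective (Proposition~\ref{prop:FF}). The theorem carries out their programme with a group law in place of the action.

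The characterizations of Connes \cite{Connes74} and of Alfsen and Shultz \cite{AS} start from an ordered vector space, a convex set or a Jordan algebra, so that linearity is present from the outset. We must first construct the sum of two non-commuting elements. Even then we only have a Banach space with a squaring map, much as in Segal's postulates \cite{Segal}, and those do not make the Jordan product bilinear \cite{Sherman}. The proof has three steps. The Polymath theorem on length functions \cite{Polymath} leads to a commutator estimate of Gleason's type, and so to a Lie algebra. Next, the frequencies of the flow generated by an element are shown to be differences of points of its spectrum. Finally, this frequency condition forces the variance in enough states to be a quadratic form, and the resulting product to be associative.

\section{Preliminaries}

All $C^*$-algebras are unital and non-zero, and subalgebras and homomorphisms are unital. The following is a minor variant of a notion of van den Berg and Heunen \cite{BH}. Their condition on pairwise compatible sets is part of (G1).

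\begin{definition}
A piecewise $C^*$-algebra is a non-empty set $X$ covered by subsets, called contexts, each with the structure of an abelian $C^*$-algebra. Every $C^*$-subalgebra of a context is a context with the induced structure, and the intersection of two contexts is a $C^*$-subalgebra of both.
\end{definition}

Scalar multiples, adjoints, norms, spectra and the continuous functional calculus do not depend on the context in which they are computed. The normal elements of a $C^*$-algebra $A$ form a piecewise $C^*$-algebra $N(A)$, whose contexts are the abelian $C^*$-subalgebras.

\begin{definition}
A group law on the unitaries of $X$ is admissible if it satisfies {\em (G1)--(G3)}. A morphism between piecewise $C^*$-algebras with admissible laws is a map $\zeta$ that takes each context into a context by a $*$-homomorphism, and satisfies $\zeta(u\cdot e^{ia})=\zeta(u)\cdot e^{i\zeta(a)}$ for $u$ unitary and $a$ self-adjoint.
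\end{definition}

A bounded operator $T$ on a complex Banach space $Y$ is {\em hermitian} if $e^{itT}$ is an isometry for all real $t$. For a commuting tuple $T=(T_1,\dots,T_n)$ of hermitian operators and a test function $\varphi(x)=\int\hat\varphi(t)e^{it\cdot x}dt$ on $\R^n$, put $\varphi(T)=\int\hat\varphi(t)e^{it\cdot T}dt$. This is a compactly supported distribution, multiplicative in $\varphi$. Its support is the Arveson spectrum $\spec T$. The next facts are standard; see \cite{BD} and \cite[\S8.1]{Pedersen}.

\begin{proposition}\label{prop:herm}
{\em (a)} For hermitian $T$, the numbers $\xi(Ty)$ with $y\in Y$, $\xi\in Y^*$ and $\|y\|=\|\xi\|=\xi(y)=1$ are real. The supremum of their moduli equals both $\|T\|$ and the spectral radius of $T$.

{\em (b)} For a commuting hermitian tuple, $\spec T$ is the set of joint approximate eigenvalues. It is also the set of points $(\chi(T_1),\dots,\chi(T_n))$, where $\chi$ runs over the characters of any closed unital commutative algebra of operators containing the $T_j$.

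{\em (c)} If $T$ is hermitian, $F\subseteq\R$ is finite, and $\varphi(T)y=0$ for all test functions supported off $F$, then $\prod_{\lambda\in F}(T-\lambda)y=0$.
\end{proposition}

We also need Bernstein's inequality with its case of equality \cite[Ch.~11]{Boas}, and the Polymath theorem \cite[Proposition~2.1]{Polymath}.

\begin{proposition}\label{prop:bern}
Let $F$ be an entire function of exponential type at most $\sigma$ that is real and bounded by $M$ on $\R$. Then $|F'|\le\sigma M$ on $\R$. If $\sigma>0$ and equality holds at some point, then $F(t)=M\cos(\sigma t+t_0)$ for some $t_0$.
\end{proposition}

\begin{theorem}\label{thm:polymath}
If a non-negative function $\ell$ on a group satisfies $\ell(xy)\le\ell(x)+\ell(y)$ and $\ell(x^2)=2\ell(x)$, then $\ell$ vanishes on commutators.
\end{theorem}

For general facts on operator algebras we refer to \cite{Pedersen}.

\section{Main result}

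Fix a piecewise $C^*$-algebra $X$ with an admissible law. Let $G$ be its group of unitaries and $V$ its set of self-adjoint elements. In the first three lemmas the group law is written without the dot. Put
\[|u|=\|1-u\|,\qquad (u,v)=uvu^{-1}v^{-1},\qquad E(a)=e^{ia}.\]
By (G2), $f(u)=1$ if and only if $f(vuv^{-1})=1$. So conjugate elements have the same spectrum, and $d$ is bi-invariant. By functional calculus, $E$ is a bijection from $\{a:\|a\|<\pi\}$ onto $\{u:|u|<2\}$, with $|E(a)|=2\sin(\|a\|/2)$ there. Also, for all $u$,
\begin{equation}\label{eq:double}
2|u|-|u|^3\le|u^2|\le2|u|.
\end{equation}

\begin{lemma}\label{lem:comm}
There is a constant $K$ with $|(u,v)|\le K|u||v|$ for all $u,v\in G$.
\end{lemma}

\begin{proof}
Let $\gamma(s,t)=\sup\{|(u,v)|:|u|\le s,\ |v|\le t\}$. This function is symmetric, non-decreasing, and at most $2\min(s,t)$.

First, $\gamma(t,t)=o(t)$. Indeed, let $|u_n|,|v_n|\le t_n\to0$. For $w$ in the free group on two generators, let $\ell(w)$ be the limit of $|w(u_n,v_n)|/t_n$ along a free ultrafilter. By \eqref{eq:double}, Theorem~\ref{thm:polymath} applies to $\ell$. As the ultrafilter is arbitrary, $|(u_n,v_n)|/t_n\to0$.

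If $w=(u,v)$, then $(u,v^2)=w^2(w^{-1},v)$. With \eqref{eq:double} this gives
\begin{equation}\label{eq:rec}
2\gamma(s,t)\le\gamma(s,2t)+\gamma(\gamma(s,t),t)+\gamma(s,t)^3.
\end{equation}
Put $\theta(r)=r^2+\sup_{0<t\le r}\gamma(t,t)/t$, which decreases to $0$ with $r$. As $\gamma(s,t)\le2t$, the last two terms of \eqref{eq:rec} add up to at most $2t\theta(2t)$. Dividing by $2t$ and iterating gives
\begin{equation}\label{eq:sum}
\frac{\gamma(s,2^{-n}s)}{2^{-n}s}\le\theta(s)+\sum_{k=0}^{n-1}\theta(2^{-k}s).
\end{equation}

Let $r$ be small, $\eta=\theta(r)$ and $s\le r$. Choose $n$ with $\eta\le2^{-n}<2\eta$. Then \eqref{eq:sum} gives $\gamma(\eta s,s)\le2(n+1)\eta^2s$. Since $n\le\log_2(1/\eta)$, we get $\gamma(\eta s,s)+(\eta s)^3\le\eta s/6$ once $r$ is small enough. Now $\gamma(s,s)\le\eta s$, so two applications of \eqref{eq:rec} give $\gamma(s,s/2)\le\frac7{12}\eta s$ and then $\gamma(s/2,s/2)\le\frac38\eta s$. Thus $\theta(r/2)\le\frac34\theta(r)+r^2/4$, and $\theta(r)=O(r^\alpha)$ with $\alpha=\log_2(4/3)<1$.

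By \eqref{eq:sum} there is now a constant $\kappa$ with $\gamma(s,t)\le\kappa s^\alpha t$ for $t\le s\le2$. By symmetry, and since $\alpha<1$, we get $\gamma(s,t)\le\kappa st^\alpha$ for all $s,t\le2$. So \eqref{eq:rec} yields $(1-\kappa't^\alpha)\gamma(s,t)\le\frac12\gamma(s,2t)$ for $t\le1$ and some $\kappa'$. Iterate this until the second argument exceeds a fixed small $t_0$, and then use $\gamma\le2s$. The product of the factors $1-\kappa'(2^kt)^\alpha$ is bounded away from $0$, so $\gamma(s,t)\le Kst$.
\end{proof}

The passage from such an estimate to a Lie algebra follows the pattern familiar from Hilbert's fifth problem \cite{Tao}.

\begin{lemma}\label{lem:lie}
The additions of the contexts extend to an addition that makes $V$ a real Banach space, with $E(a+b)=\lim_n(E(a/n)E(b/n))^n$ and
\begin{equation}\label{eq:trotter}
d(E(a+b),E(a)E(b))\le K\|a\|\|b\|,\quad d(E(a),E(b))\le\|a-b\|.
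\end{equation}
There is an action $\Ad$ of $G$ on $V$ by linear isometries, with $uE(a)u^{-1}=E(\Ad(u)a)$, and a bounded $\Ad$-invariant Lie bracket $(a,b)\mapsto\delta_ab$ with $\Ad(E(a))=e^{\delta_a}$. Moreover:
\begin{enumerate}
\item[(i)] A subset of $V$ lies in a context if and only if $\delta_ab=0$ for all its members $a,b$.
\item[(ii)] For continuous $g:\T\to\R$, the map $u\mapsto g(u)$ from $G$ to $V$ is continuous, and $g(vuv^{-1})=\Ad(v)g(u)$. The map $a\mapsto a^2$ on $V$ is continuous and commutes with $\Ad$.
\end{enumerate}
\end{lemma}

\begin{proof}
A continuous homomorphism $\Gamma:[0,\infty)\to G$ has the form $t\mapsto E(tc)$. Indeed, for small $t$ we have $\Gamma(t)=E(c_t)$ with $\|c_t\|<\pi/2$, so $c_t=2c_{t/2}$, and the assertion follows by dyadic approximation. Further, $c$ is determined by $\Gamma$ up to errors $o(t)$, since bi-invariance gives
\begin{equation}\label{eq:power}
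d(E(tc),E(tc'))\le n\,d(E(tc/n),E(tc'/n)).
\end{equation}

At most $m^2$ transpositions of adjacent letters turn $u^mv^m$ into $(uv)^m$, so $d(u^mv^m,(uv)^m)\le Km^2|u||v|$. Hence the paths $\Gamma_n(t)=(E(ta/n)E(tb/n))^n$ satisfy
\[d(\Gamma_n(t),\Gamma_{nm}(t))\le Kt^2\|a\|\|b\|/n.\]
They converge locally uniformly to a path $\Gamma$ with $\Gamma(mt)=\Gamma(t)^m$, which is therefore a continuous homomorphism. Define $a+b$ by $\Gamma(t)=E(t(a+b))$. The first inequality in \eqref{eq:trotter} holds, and $a+b$ is the only $c$ with $d(E(tc),E(ta)E(tb))=o(t)$. This description shows that addition is associative, commutes with positive scalars, and agrees with the addition of each context. By Lemma~\ref{lem:comm} it is commutative. So $V$ is a vector space.

We have $\|a-b\|=\lim_{t\downarrow0}d(E(ta),E(tb))/t$. This gives the triangle inequality and, by \eqref{eq:power}, the second inequality in \eqref{eq:trotter}. Also $|E(a-b)|\le d(E(a),E(b))+K\|a-b\|\|b\|$. So $E$ is bi-Lipschitz between neighbourhoods of $0$ and $1$, and $V$ is complete.

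Define $\Ad(u)a$ by $uE(ta)u^{-1}=E(t\Ad(u)a)$. Then $\Ad(u)$ is a linear isometry, and
\[\|\Ad(u)a-a\|=\lim_{t\downarrow0}|(u,E(ta))|/t\le K|u|\|a\|.\]
So $\Ad$ is Lipschitz in operator norm, and $\Ad(E(ta))=e^{t\delta_a}$ with $\|\delta_a\|\le K\|a\|$. By \eqref{eq:trotter}, $\delta_a$ is linear in $a$. Clearly $\delta_aa=0$ and $\Ad(u)\delta_a\Ad(u)^{-1}=\delta_{\Ad(u)a}$. Differentiating the last identity gives the Jacobi identity.

We have $\delta_ab=0$ exactly when $E(sa)$ and $E(tb)$ commute for all $s,t$, so (i) follows from (G1). For (ii), apply (G2) and (G3) to $f=e^{itg}$ with $t$ small. For $\|a\|\le1$ we have $a^2=g(E(a))$ with a fixed $g$.
\end{proof}

A {\em state} is a functional $\phi\in V^*$ with $\|\phi\|=\phi(1)=1$. States restrict to states of the contexts, and states of contexts extend to $V$ by the Hahn--Banach theorem. So $\|a\|=\max_\phi|\phi(a)|$, and the unit ball of $V^*$ is the convex hull of the states and their negatives.

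Let $W=V+iV$ be the complexification, with its natural involution and the norm $\|x\|=\max_\phi|\phi(x)|$. Extend $[a,b]=-i\delta_ab$ complex bilinearly to $W$, and write $\ad x=[x,\cdot\,]$. Then $[x,y]^*=[y^*,x^*]$, and $\ad a$ is hermitian for $a\in V$, since $e^{it\ad a}=\Ad(E(ta))$.

Given a context $C(\Omega)$, the operators $\ad f$ with $f\in C(\Omega,\R)$ generate a unital commutative Banach algebra. A {\em weight} of the context is a functional $\mu(f)=\chi(\ad f)$, where $\chi$ is a character of that algebra. Weights are real and bounded, and vanish at $1$. The next lemma is the frequency condition.

\begin{lemma}\label{lem:weights}
Each weight has the form $\mu(f)=f(x)-f(y)$ with $x,y\in\Omega$. In particular, $\|\ad a\|\le2\|a\|$ for $a\in V$.
\end{lemma}

\begin{proof}
We first show that, for continuous $g:\T\to\R$,
\begin{equation}\label{eq:noether}
\mu(f)\in2\pi\mathbb{Z}\quad\Longrightarrow\quad\mu(g(e^{if}))=0.
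\end{equation}
Put $u=e^{if}$ and $k=g(u)$. By Proposition~\ref{prop:herm}(b) there are unit vectors $w_n\in W$ with $[f,w_n]-\mu(f)w_n\to0$ and $[k,w_n]-\mu(k)w_n\to0$. Let $(b_n)$ be the sequence of their real parts, or of their imaginary parts. Then $\Ad(u)b_n-b_n\to0$, so $E(tb_n)uE(-tb_n)\to u$ for each $t$ by \eqref{eq:trotter}. By Lemma~\ref{lem:lie}(ii), $e^{t\delta_{b_n}}k\to k$ for each $t$. As $e^{t\delta_{b_n}}k=k+t\delta_{b_n}k+O(t^2)$ uniformly in $n$, we get $\delta_{b_n}k\to0$. Hence $[k,w_n]\to0$, proving \eqref{eq:noether}.

It follows that $\ker\mu$ is closed under squares, so it is a closed unital subalgebra of $C(\Omega,\R)$. Suppose $\mu\ne0$. By the Stone--Weierstrass theorem, $\mu(f)=c(f(x)-f(y))$ for some $x\ne y$ and $c>0$. Applying \eqref{eq:noether} with $f(x)-f(y)=2\pi/c$ shows that $1/c$ is an integer. This holds for every non-zero weight.

To see that $c=1$, choose non-negative $f,g,e\in C(\Omega,\R)$ with $f(x)=g(y)=1$, with $e=1$ where $f>0$, and with $e=0$ where $g>0$. Consider
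\[T=(\ad f,\ \ad g,\ \ad e,\ \ad\cos2\pi e,\ \ad\sin2\pi e).\]
If a weight $\mu'$, with constant $c'$, satisfies $\mu'(f)>0>\mu'(g)$, then it takes the values $c',0,0$ on the last three functions. As $c$ is isolated in $\{1,\frac12,\frac13,\dots\}$, the last three coordinates equal $c,0,0$ on a neighbourhood in $\spec T$ of the point given by $\mu$. Take a test function $\varphi$ supported near that point with $\varphi(T)\ne0$, and $w\ne0$ in the range of $\varphi(T)$. By Proposition~\ref{prop:herm}(c),
\[[e,w]=cw,\qquad[\cos2\pi e,w]=[\sin2\pi e,w]=0.\]
By Lemma~\ref{lem:lie}(i), the real part of $w$ shares a context with $\cos2\pi e$ and $\sin2\pi e$, hence with $E(2\pi e)$. The same holds for the imaginary part. So $w=\Ad(E(2\pi e))w=e^{2\pi ic}w$, and $c=1$.

The bound on $\|\ad a\|$ follows from Proposition~\ref{prop:herm}(a).
\end{proof}

We turn to the product. Every countable subset of $V$ lies in a closed separable subspace $V_0$ that contains $1$ and is closed under squares and $\delta$. Fix such a $V_0$, and put $W_0=V_0+iV_0$. With any commuting elements, $V_0$ contains the self-adjoint part of the context they generate. Until the end of Proposition~\ref{prop:cstar}, states are states of $V_0$.

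As there may be no non-trivial projections, we adjoin some in the bidual. We write $\psi(z)$ for the pairing of $\psi\in W_0^*$ with $z\in W_0^{**}$. For $x\in W_0$ define $D_x$ on $W_0^*$ by $D_x\psi=\psi\circ\ad x$. Say that a bounded sequence $x_n$ in $W_0$ {\em converges strongly} to $z\in W_0^{**}$ if it converges weak$^*$ and the operators $D_{x_n}$ converge pointwise in norm. Their limit $D_z$ depends only on $z$, and is bounded in terms of $\|z\|$, because $(D_z\psi)(x)=-(D_x\psi)(z)$.

Let $\LL$ be the space of strong limits. If $x_n\to z$ and $x_n'\to z'$ strongly, then $[x_n,x_n']$ converges strongly to the element $[z,z']$ given by $\psi([z,z'])=(D_z\psi)(z')$, and $D_{[z,z']}=[D_{z'},D_z]$. So $\LL$ is a Lie algebra with involution containing $W_0$. A self-adjoint $z\in\LL$ is a strong limit of elements of $V_0$. Hence $D_z$ is hermitian, and $e^{itD_z}$ takes states to states.

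For $a\in V_0$ and a finite union $B$ of intervals, possibly degenerate, the {\em spectral projection} $1_B(a)$ lies in the bidual of the context generated by $a$, and so in $W_0^{**}$. States take values in $[0,1]$ on it.

\begin{lemma}\label{lem:proj}
Each spectral projection $q$ lies in $\LL$ and satisfies $D_q^3=D_q$.
\end{lemma}

\begin{proof}
Let $k,b\in V_0$ with $0\le k\le1$ and $\|b\|\le1$, and let $\phi$ be a state. The function $t\mapsto\phi(e^{t\delta_b}k)$ is non-negative, and its second derivative is bounded by $4$. So $|\phi([b,k])|^2\le8\phi(k)$, and $\|D_k\phi\|\le6\phi(k)^{1/2}$. Let continuous functions $f_n:\R\to[0,1]$ tend pointwise to $1_B$, and put $e_n=f_n(a)$. Apply the estimate to the positive and negative parts of $e_n-e_m$. As the states span $W_0^*$, dominated convergence shows that $e_n\to q=1_B(a)$ strongly. Likewise $e_n^2\to q$ and $e_n^3\to q$ strongly.

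By Lemma~\ref{lem:weights}, the spectrum of $(\ad e_n,\ad e_n^2,\ad e_n^3)$ consists of points $(s-t,s^2-t^2,s^3-t^3)$. These lie on the surface $x_1^4=4x_1x_3-3x_2^2$. So $\varphi(D_{e_n},D_{e_n^2},D_{e_n^3})=0$ for test functions $\varphi$ supported off that surface, and in the limit $\varphi(D_q,D_q,D_q)=0$. Thus $\lambda^4=\lambda^2$ for $\lambda\in\spec D_q$, and Proposition~\ref{prop:herm}(c) applies.
\end{proof}

A state $\omega$ is {\em exposed} if, for some $h\in V_0$, it is the only state whose value at $h$ is the maximum $m$ of the spectrum of $h$. By Mazur's theorem \cite[Theorem~1.20]{Phelps}, the continuous convex function $h\mapsto\max_\phi\phi(h)$ on the separable space $V_0$ is G\^ateaux differentiable on a dense set. Each $h$ in that set exposes a state. Taking $h$ close to $\pm a$ shows that each $a\ne0$ is non-zero at some exposed state.

For each exposed state $\omega$ fix such an $h$, and put $p=1_{\{m\}}(h)$. Then $\omega$ is the only state with $\omega(p)=1$. By Lemma~\ref{lem:proj}, the eigenspaces of $\ad p$ give a grading
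\[\LL=\LL_{-1}\oplus\LL_0\oplus\LL_1,\qquad x=x_{-1}+x_0+x_1,\]
and the involution interchanges $\LL_1$ and $\LL_{-1}$.

For self-adjoint $z\in\LL$, the function $(e^{itD_z}\omega)(p)$ is maximal at $t=0$. Its first derivative shows that $\omega$ vanishes on $\LL_{\pm1}$. If $z\in\LL_0$ the function is constant, so $e^{itD_z}\omega=\omega$. Thus
\begin{equation}\label{eq:inv}
\omega(\LL_{\pm1})=0,\qquad\omega([\LL_0,\LL])=0.
\end{equation}
For $z=y+y^*$ with $y\in\LL_1$, the second derivative at $0$ is $-2\omega([y,y^*])$. So
\[\langle y,y'\rangle=\omega([y,y'^*])\]
is a positive semidefinite form on $\LL_1$. By \eqref{eq:inv}, $\ad z$ is symmetric for this form when $z\in\LL_0$ is self-adjoint.

The next lemma is the heart of the proof. It says that $\LL_1$ has the triple product of a space of row vectors.

\begin{lemma}\label{lem:rank}
The form $\langle\cdot,\cdot\rangle$ is definite, and for $x,y,w\in\LL_1$,
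\[[[x,y^*],w]=\langle x,y\rangle w+\langle w,y\rangle x.\]
\end{lemma}

\begin{proof}
Let $0\ne y\in\LL_1$. Put $z=[y,y^*]$ and $\nu=\sup_\phi|\phi(z)|$, the supremum being over states. The operator $D_z$ commutes with $D_p$, so it restricts to a hermitian operator on $Y=\ker(D_p-1)$. Let $R$ be the norm of this restriction. We first show that
\begin{equation}\label{eq:R}
R\le\omega(z)+\nu.
\end{equation}
Take $\psi\in Y$ and $\xi\in W_0^{**}$ with $\|\psi\|=\|\xi\|=\psi(\xi)=1$, and put $\chi(a)=(D_a\psi)(\xi)$ for $a\in V_0$. By Proposition~\ref{prop:herm}(a) and Lemma~\ref{lem:weights}, $\chi$ is real with $\|\chi\|\le2$. Also $\chi(1)=0$. So $\chi=\phi-\phi'$ for two states $\phi,\phi'$. Passing to strong limits,
\[(D_x\psi)(\xi)=\phi(x)-\phi'(x)\qquad(x\in\LL).\]
For $x=p$ the left side is $1$. So $\phi(p)=1$, and $\phi=\omega$. Taking $x=z$ and using Proposition~\ref{prop:herm}(a) gives \eqref{eq:R}.

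Define maps on $\LL_1$ by $Lw=[z,w]$ and $Qw=[[y,w^*],y]$. They commute, by a standard identity for Jordan pairs \cite{Loos}. To check this, put $P=\ad y$ and $P'=\ad y^*$. The grading gives $P^3=0$, so
\[0=\ad(P^3y^*)=3(PP'P^2-P^2P'P)=3\bigl(P^2\ad z+(\ad z)P^2\bigr),\]
while $QLw=P^2(\ad z)w^*$ and $LQw=-(\ad z)P^2w^*$.

Let $\Delta=\ad(y+y^*)$. Using $[\LL_1,\LL_1]=0$, we find $\Delta p=y^*-y$ and, for $w\in\LL_1$,
\[\Delta(w^*-w)=[y,w^*]+[w,y^*],\qquad\Delta^2(w^*-w)=\tilde w^*-\tilde w,\]
where $\tilde w=Lw+Qw$. Since $Qy=Ly$, it follows that
\begin{equation}\label{eq:powers}
\Delta^{2k+1}p=2^k\bigl((L^ky)^*-L^ky\bigr),\qquad\omega(\Delta^{2k+2}p)=2^{k+1}\langle L^ky,y\rangle.
\end{equation}
Any $\psi\in W_0^*$ agrees on $\LL_1$ with $\frac12(D_p^2+D_p)\psi\in Y$. Hence $\|L^ky\|$ is at most a constant times $R^k$. So for each state $\phi$ the function
\[F_\phi(t)=(e^{itD_{y+y^*}}\phi)(p)-\tfrac12=\sum_k\frac{(it)^k}{k!}\phi(\Delta^kp)-\tfrac12\]
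has exponential type at most $\sqrt{2R}$. It is real and bounded by $\frac12$ on $\R$. As $F_\phi''(0)=-2\phi(z)$, two uses of Bernstein's inequality give $2\nu\le R$. With \eqref{eq:R} this yields
\[R\le2\omega(z)=2\langle y,y\rangle.\]

If $\langle y,y\rangle=0$, then every $F_\phi$ is constant. Then all states vanish on $\Delta p=y^*-y$, contradicting $y\ne0$. So the form is definite, and we may scale $y$ to have $\langle y,y\rangle=1$. Now $F_\omega'$ has type at most $2$ and is bounded by $1$, while $F_\omega''(0)=-2$. This is the case of equality in Proposition~\ref{prop:bern}, so $F_\omega'(t)=-\sin2t$. Comparing with \eqref{eq:powers} gives $\langle L^ky,y\rangle=2^k$. As $L$ is symmetric, $\langle Ly-2y,Ly-2y\rangle=0$.

Thus $[[y,y^*],y]=2\langle y,y\rangle y$ for all $y\in\LL_1$. Both sides of the asserted identity are conjugate linear in $y$, and symmetric and bilinear in $x,w$. So it follows by polarization.
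\end{proof}

Define a bounded bilinear form on $\LL$ by
\[\beta(x,x')=\omega(x)\omega(x')+\omega([x_1,x'_{-1}]).\]
By \eqref{eq:inv}, the last term also equals $\omega([x_1,x'])$ and $\omega([x,x'_{-1}])$. So $\beta$ is weak$^*$ continuous in each variable. We call the exposed state $\omega$ {\em quadratic} if $\omega(a^2)=\beta(a,a)$ for all $a\in V_0$, and {\em tracial} if it vanishes on $[W_0,W_0]$. In the tracial case $D_z\omega=0$ for all $z\in\LL$, so $\beta(x,x')=\omega(x)\omega(x')$.

\begin{lemma}\label{lem:quad}
An exposed state that is not tracial is quadratic.
\end{lemma}

\begin{proof}
Let $q$ be a spectral projection with $q_1\ne0$. Write $q=q_0+r(y+y^*)$, where $y\in\LL_1$ is a unit vector and $r$ is real and non-zero. Put $z=[y,y^*]$ and $S=\ad q_0$. Then
\[[q,p]=r(y^*-y),\qquad[q,[q,p]]=2r^2z-r\bigl(Sy+(Sy)^*\bigr).\]
By Lemma~\ref{lem:proj}, $(\ad q)^3p=[q,p]$. Since $[z,y]=2y$, the components of degrees $1$ and $0$ of this equation are
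\[S^2y=(1-4r^2)y,\qquad[Sy,y^*]=[y,(Sy)^*].\]
Bracket the second equation with $y$ and apply Lemma~\ref{lem:rank}. This gives $Sy=sy$, where $s=\langle Sy,y\rangle$ is real. So $s^2+4r^2=1$, and $k=q_0-\frac s2z$ commutes with $y$ and $y^*$.

Put $b=\frac i2(y-y^*)$ and $\omega_t=e^{itD_b}\omega$. The operator $i\ad b$ takes $k$ to $0$, $z$ to $y+y^*$, and $y+y^*$ to $-z$. Hence
\[\omega_t(q)=\omega(k)+\tfrac s2\cos t-r\sin t.\]
This oscillates with amplitude $\frac12$ and stays in $[0,1]$, so $\omega(k)=\frac12$. Therefore $\omega(q)=(1+s)/2$, and
\begin{equation}\label{eq:two}
\beta(q,q)=\omega(q)^2+r^2=\omega(q),\qquad\omega(q)+\omega_\pi(q)=1.
\end{equation}
Note that the state $\omega_\pi$ depends only on $y$.

Now let $a\in V_0$ have $a_1\ne0$. We claim that $\beta(q,q)=\omega(q)$ also for those spectral projections $q$ of $a$ with $q_1=0$. As $a$ is in the closed span of its spectral projections, one of them, $q'$, has $q_1'\ne0$. Splitting $q'$, we may assume it lies below $q$ or below $1-q$. In the first case \eqref{eq:two} applies to $q'$ and $q-q'$ with the same $y$. Adding gives $\omega(q)+\omega_\pi(q)=2$, so $\omega(q)=1$. In the second case $\omega(q)=0$ in the same way. Either way $\beta(q,q)=\omega(q)^2=\omega(q)$.

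It follows that $\beta(q,q')+\beta(q',q)=0$ for disjoint spectral projections of $a$. Hence $\beta(f(a),f(a))=\omega(f^2(a))$ for real step functions $f$, and by uniform approximation $\beta(a,a)=\omega(a^2)$.

Since $\omega$ is not tracial, \eqref{eq:inv} shows that $V_0\not\subseteq\LL_0$. So the elements with $a_1\ne0$ are dense in $V_0$, and continuity of squaring finishes the proof.
\end{proof}

\begin{lemma}\label{lem:sep}
The quadratic exposed states separate the points of $V_0$.
\end{lemma}

\begin{proof}
Let $I$ be the set of elements of $V_0$ that vanish at all non-tracial exposed states. These states are permuted by each $e^{t\delta_b}$ with $b\in V_0$. So for $n\in I$ the element $\delta_bn$ vanishes at all exposed states, tracial or not, and is zero. Thus $n$ shares a context with each element of $V_0$.

Let $n\in I$, and let $\omega$ be any state exposed by some $h$. The context generated by $n$ and $h$ has a character at which $h$ is maximal. It extends to a state, which must be $\omega$. So $\omega((n-\omega(n))^2)=0$. The Cauchy--Schwarz inequality, in a context containing $n$ and $a$, now gives $\omega(na)=\omega(n)\omega(a)$ for all $a\in V_0$. In particular, $na\in I$.

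By Lemma~\ref{lem:quad} we need only find a quadratic state that is non-zero on a given $n\in I\setminus\{0\}$. Take any exposed $\omega$ with $\omega(n)\ne0$. It is tracial, and since $n^2$ and $na$ lie in $I$,
\[\omega(n)^2\omega(a^2)=\omega((na)^2)=\omega(na)^2=\omega(n)^2\omega(a)^2.\]
So $\omega(a^2)=\omega(a)^2=\beta(a,a)$.
\end{proof}

\begin{proposition}\label{prop:cstar}
For $a,b\in V$ put $a\circ b=\frac12((a+b)^2-a^2-b^2)$ and $ab=a\circ b+\frac12[a,b]$. This product is bilinear. Its complex bilinear extension makes $W$ a $C^*$-algebra, with a norm extending that of $V$.
\end{proposition}

\begin{proof}
We work in a subspace $V_0$ as above. Let $\omega$ be a quadratic exposed state. By \eqref{eq:inv}, $\beta(a,b)-\beta(b,a)=\omega([a,b])$. Therefore $\omega(ab)=\beta(a,b)$, and the product is bilinear by Lemma~\ref{lem:sep}. Its extension to $W_0$ is bounded, has unit $1$, and satisfies $(xy)^*=y^*x^*$. By Lemma~\ref{lem:lie} it is preserved by each $e^{t\delta_c}$, so each $\ad x$ with $x\in W_0$ is a derivation. Taking strong limits, we get
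\[\omega([x,ab])=\beta([x,a],b)+\beta(a,[x,b])\qquad(a,b\in W_0,\ x\in\LL).\]

For $a,b,c\in W_0$ we have
\begin{align*}
\omega(a(bc))&=\omega(a)\beta(b,c)+\omega([a_1,bc]),\\
\omega((ab)c)&=\beta(a,b)\omega(c)+\omega([ab,c_{-1}]).
\end{align*}
Expand the last terms by the derivation rule, noting that $[a_1,c]_{-1}=0$ and $[a,c_{-1}]_1=0$. Both expressions become
\begin{multline*}
\omega(a)\omega(b)\omega(c)+\omega(a)\omega([b_1,c_{-1}])\\
+\omega(b)\omega([a_1,c_{-1}])+\omega(c)\omega([a_1,b_{-1}])
\end{multline*}
plus one more term. That term is $\omega([[a_1,b_0],c_{-1}])$ in the first expression and $\omega([a_1,[b_0,c_{-1}]])$ in the second. They differ by $\omega([b_0,[a_1,c_{-1}]])$, which is $0$ by \eqref{eq:inv}. By Lemma~\ref{lem:sep} the product is associative.

Further, $\omega(xx^*)=|\omega(x)|^2+\langle x_1,x_1\rangle\ge0$, so $\omega$ has a GNS representation. If $a\in V_0$ and $\|a\|\le1$, then $1-a^2$ is the square of an element of $V_0$, so $a$ acts as a contraction. The direct sum of these representations is faithful by Lemma~\ref{lem:sep}. The new product agrees with the old one on the context generated by any $a\in V_0$, so the direct sum is isometric on $V_0$. Its range is therefore closed, and $\|x^*x\|^{1/2}$ is a complete $C^*$-norm on $W_0$.

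Every sequence in $W$ lies in some $W_0$, so the same conclusions hold for $W$.
\end{proof}

It remains to compare this $C^*$-algebra with the data we began with. From now on the given group law is written with a dot.

\begin{theorem}\label{thm:main}
Let $X$ be a piecewise $C^*$-algebra with an admissible law. Then there is a $C^*$-algebra $A$ with $X=N(A)$ such that $u\cdot v=uv$ for all unitaries $u,v$ with $v$ in the identity component of the unitary group of $A$. It is unique up to a unique $*$-isomorphism fixing $X$.
\end{theorem}

\begin{proof}
Let $A$ be the $C^*$-algebra $W$ of Proposition~\ref{prop:cstar}. Its commutator is the bracket $[\cdot,\cdot]$.

\medskip
\noindent{\bf Claim 1.} {\em The map $x\mapsto\operatorname{Re}x+i\operatorname{Im}x$ identifies $X$ with $N(A)$.}

\smallskip
The map is a $*$-homomorphism on each context. It is injective, because two contexts have the same structure on their intersection. If $B$ is an abelian $C^*$-subalgebra of $A$, its self-adjoint part lies in a context by Lemma~\ref{lem:lie}(i). So $B$ is the image of a subalgebra of that context, and this subalgebra is itself a context.

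\medskip
\noindent{\bf Claim 2.} {\em If $w$ is unitary, $a\in V$, and $\|1-we^{ita}\|<2$ for $0\le t\le1$, then $w\cdot e^{ia}=we^{ia}$.}

\smallskip
For $b,c\in V$, the $n$th power in $G$ of $E(b/n)\cdot E(c/n)$ is the product of $E(b)$ and the elements $E(e^{-k\delta_b/n}c/n)$, for $k=n-1,\dots,0$. Apply \eqref{eq:trotter} repeatedly to the latter, and let $n\to\infty$. With $J_b=\int_0^1e^{-s\delta_b}ds$, this gives
\[d\bigl(E(b+c),E(b)\cdot E(J_bc)\bigr)\le K\|c\|^2.\]
The path $b(t)=-i\log(we^{ita})$ is smooth, and the formula for the derivative of the exponential in $A$ gives $J_{b(t)}b'(t)=a$. So the distance from $E(b(t+\varepsilon))$ to $E(b(t))\cdot E(\varepsilon a)$ is $O(\varepsilon^2)$, uniformly in $t$. Hence $E(b(t))\cdot E(-ta)$ is constant, and comparing $t=0$ with $t=1$ proves the claim.

\medskip
Choose three disjoint closed arcs $I_1,I_2,I_3\subseteq\T$ of positive length. Let $g_j:\T\to\T$ be a continuous map that is the identity off $I_j$ and whose range misses the interior of $I_j$. Put $f_j(\lambda)=\lambda/g_j(\lambda)$, so that $f_j=1$ off $I_j$.

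\medskip
\noindent{\bf Claim 3.} {\em There is $\varepsilon>0$ such that $u\cdot e^{ic}=ue^{ic}$ whenever $u$ is unitary, $c\in V$ commutes with some $f_j(u)$, and $\|c\|<\varepsilon$.}

\smallskip
The spectrum of $g_j(u)$ has a gap of fixed size. So Claim~2 applies to a scalar multiple of $g_j(u)$ once $\varepsilon$ is small. As $f_j(u)$ commutes with $g_j(u)e^{ic}$, Claim~1 and (G1) give
\[u\cdot e^{ic}=f_j(u)\cdot g_j(u)\cdot e^{ic}=f_j(u)\cdot(g_j(u)e^{ic})=ue^{ic}.\]

\medskip
\noindent{\bf Claim 4.} {\em $u\cdot e^{ia}=ue^{ia}$ for every unitary $u$ and every $a\in V$.}

\smallskip
It suffices to treat all $a$ in a fixed neighbourhood of $0$. Take a finite partition of unity $(\rho_k)$ on $\T$ in which each support meets at most one $I_j$. For each $k,l$ choose $j=j(k,l)=j(l,k)$ such that $I_j$ misses the supports of $\rho_k$ and $\rho_l$, and put
\[R_j(u)a=\sum_{j(k,l)=j}\rho_k(u)\,a\,\rho_l(u).\]
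These three elements are self-adjoint with sum $a$, and $R_j(u)a$ commutes with $f_j(u)$. The operators $R_j(u)$ are uniformly bounded, and uniformly norm continuous in $u$.

Put $u_0=u$, $c_j=R_j(u_{j-1})a$ and $u_j=u_{j-1}e^{ic_j}$ for $j=1,2,3$. Then $c_1+c_2+c_3=a+o(\|a\|)$ uniformly in $u$. So for small $a$ we have $ue^{ia}=u_3e^{ia'}$ with $\|a'\|\le\|a\|/2$. Repeat this with $u_3$ and $a'$, and so on. We obtain $c_1,c_2,\dots$ with $\sum\|c_k\|=O(\|a\|)$ such that $w_k=e^{ic_1}e^{ic_2}\dots e^{ic_k}$ tends to $e^{ia}$ in norm.

By Claim~2, $w_k$ is also the product of the same factors in $G$, and then Claim~3 gives $u\cdot w_k=uw_k$. Taking logarithms and using \eqref{eq:trotter}, we see that $w_k\to e^{ia}$ in the metric $d$. So $u\cdot w_k\to u\cdot e^{ia}$ in $d$, and hence in norm, by Lemma~\ref{lem:lie}(ii) applied to real and imaginary parts. This proves the claim.

\medskip
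The identity component is generated by the exponentials, so $A$ has the required properties. Uniqueness follows from the fullness and faithfulness in the next proposition, whose proof does not use this theorem.
\end{proof}

We now give the converse, which completes the theorem of the Introduction.

\begin{proposition}
For each $C^*$-algebra $A$, multiplication is an admissible law on $N(A)$. The functor $N$ is an equivalence from $C^*$-algebras to piecewise $C^*$-algebras with an admissible law.
\end{proposition}

\begin{proof}
Admissibility is clear, with $d(u,v)=\|u-v\|$, and so is faithfulness. Let $\zeta:N(A)\to N(B)$ be a morphism, and let $a,b$ be self-adjoint. The unitary $e^{-it(a+b)}e^{ita}e^{itb}$ is $1+O(t^2)$. As $\zeta$ is contractive on contexts, the same is true of its image $e^{-it\zeta(a+b)}e^{it\zeta(a)}e^{it\zeta(b)}$. So $\zeta$ is additive on self-adjoint elements. Applying $\zeta$ to $e^{ita}e^{isb}e^{-ita}$ and differentiating in $s$ and $t$ shows that its linear extension preserves commutators. It also preserves squares, so it is a $*$-homomorphism, and it agrees with $\zeta$ on $N(A)$. Thus $N$ is full. It is essentially surjective by the existence part of Theorem~\ref{thm:main}.
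\end{proof}

Suppose the maximal contexts of $X$ are von Neumann algebras. By a {\em normal state} of $X$ with a given group law we mean a function $X\to\mathbb{C}$ that is a normal state on each maximal context and positive definite on the group.

\begin{corollary}\label{cor:vN}
A piecewise $C^*$-algebra with a group law on its unitaries is $N(\M)$ with its multiplication, for a von Neumann algebra $\M$, if and only if the law is admissible, the maximal contexts are von Neumann algebras, and each non-zero element is non-zero at some normal state.
\end{corollary}

\begin{proof}
The conditions are clearly necessary. Assume them, and take $A$ as in Theorem~\ref{thm:main}. Each unitary lies in an abelian von Neumann algebra, so it is an exponential, and the law is the multiplication of $A$.

On the group, a normal state has the form $\rho(u)=\langle\pi(u)\xi,\xi\rangle$ for a unitary representation $\pi$, and $\|\pi(u)\xi-\xi\|^2=\rho(2-u-u^*)\le|u|^2$. So $\rho$ is Lipschitz on the group, and
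\[|\rho(uv)-\rho(u)-\rho(v)+1|\le|u||v|.\]
Taking $u=e^{ita}$ and $v=e^{itb}$, and using \eqref{eq:trotter}, gives $\rho(a+b)=\rho(a)+\rho(b)$. So $\rho$ extends to a state of $A$.

The maximal abelian subalgebras of $A$ are monotone complete, so $A$ is an $AW^*$-algebra. The supremum of an orthogonal family of projections can be computed in any of these subalgebras that contains the family, so $\rho$ is completely additive. By Pedersen's theorem \cite[\S3.9]{Pedersen}, an $AW^*$-algebra with a separating family of completely additive states is a von Neumann algebra.
\end{proof}

\begin{corollary}\label{cor:orient}
Let $\M$ be a von Neumann algebra without type $I_2$ summand. The admissible laws on $N(\M)$ are exactly the laws $u\cdot v=zuv+(1-z)vu$, where $z$ is a central projection.
\end{corollary}

\begin{proof}
These laws come from the algebras $z\M\oplus((1-z)\M)^{op}$. Conversely, an admissible law is the multiplication of a $C^*$-algebra $A$ with $N(A)=N(\M)$, since all unitaries are exponentials. By the theorem of Bunce and Wright \cite{BW}, a bounded finitely additive map from the projections of $\M$ to a Banach space extends to a bounded linear map. By the spectral theorem, the identity on self-adjoint elements is therefore linear, and gives a Jordan $*$-isomorphism $\M\to A$. So $A$ is a von Neumann algebra, and by Kadison's theorem \cite{Kadison} this map is the direct sum of a $*$-isomorphism and a $*$-anti-isomorphism.
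\end{proof}

\begin{remark}
The identity component cannot be omitted from Theorem~\ref{thm:main}. Let $A=C^*(\mathbb{F}_2)$, and let $\deg u\in\mathbb{Z}^2$ be the homotopy class of the image of a unitary $u$ in $C(\T^2)$. Commuting unitaries have linearly dependent degrees. Otherwise a non-zero multiple of the Bott class of $\T^2$ would lift to $K_0(A)=\mathbb{Z}[1]$; see \cite{Cuntz}. Choose $\chi:\mathbb{Z}^2\to\T$ that is a homomorphism on each cyclic subgroup, but not on $\mathbb{Z}^2$. Transport the multiplication along $u\mapsto\chi(\deg u)u$. This changes the law, but it leaves conjugation, products of commuting elements and the metric unchanged. So the new law is admissible, and it yields the same algebra $A$.
\end{remark}

Finally we show that conjugation alone is not enough. An {\em almost $C^*$-algebra} \cite{FF} is a piecewise $C^*$-algebra, in the sense of \cite{BH}, with an automorphism $\mathfrak{a}(u)$ for each unitary $u$. One requires that $\mathfrak{a}(u)$ fix a unitary $v$ exactly when $u,v$ share a context, and that $\mathfrak{a}(uv)=\mathfrak{a}(u)\mathfrak{a}(v)$ in that case. Morphisms are the maps that take contexts into contexts by $*$-homomorphisms and intertwine the actions. In the second half of the proof below, the idea of composing Aarnes's functional with a quotient map from a free product is, to our knowledge, due to Kirchberg. He used it in unpublished work to obtain a quasitrace that is not a $2$-quasitrace.

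\begin{proposition}\label{prop:FF}
The functor from $C^*$-algebras to almost $C^*$-algebras is neither essentially surjective nor full. Conditions {\em (G1)} and {\em (G2)} alone do not imply the conclusion of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $\tau$ be a discontinuous automorphism of the group $\T$, applied to unitary $3\times3$ matrices through their eigenvalues. The law $u\cdot v=\tau^{-1}(\tau(u)\tau(v))$ on $N(M_3(\mathbb{C}))$ satisfies (G1) and (G2). Its conjugation action $\mathfrak{a}(u)x=\tau(u)x\tau(u)^*$ defines an almost $C^*$-algebra. An isomorphism of this object with one coming from a $C^*$-algebra would be linear on self-adjoint elements by \cite{BW}. Then $t\mapsto\mathfrak{a}(e^{itp})$ would be continuous for a rank one projection $p$, which it is not.

For fullness, let $\Sigma=[-1,1]^2$. Aarnes \cite{Aarnes91,Aarnes93} constructed a non-additive map $\zeta:C(\Sigma,\R)\to\R$ with $\zeta(g\circ f)=g(\zeta(f))$ for all continuous $g:\R\to\R$. Any two of the sets $Z_f=\{f=\zeta(f)\}$ meet. Indeed, if $Z_{f_1}\cap Z_{f_2}=\emptyset$, there are $g_j\ge0$ with $g_j(\zeta(f_j))=1$ and $g_1(f_1)g_2(f_2)=0$. The positive and negative parts of the number $\zeta(g_1(f_1)-g_2(f_2))$ would then both be $1$.

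Let $A$ be the universal $C^*$-algebra on two self-adjoint contractions, and let $\pi:A\to C(\Sigma)$ be the quotient map. We show that $\zeta\pi$ is additive on commuting self-adjoint $a,b$. If not, the lines
\[x=\zeta\pi(a),\qquad y=\zeta\pi(b),\qquad x+y=\zeta\pi(a+b)\]
bound a triangle in the complex plane. After adding scalars to $a$ and $b$, its interior contains a disc $|\lambda|\le\varepsilon$. Put $F=\pi(a+ib)$.

For a loop $\gamma$ in $\Sigma$, the Toeplitz operators whose symbols are the coordinates of $\gamma$ define a representation of $A$. It takes $a+ib$ to a normal element of the Toeplitz algebra with symbol $F\circ\gamma$. Normal Fredholm operators have index $0$, so $F\circ\gamma$ has winding number $0$ whenever it avoids $0$. Thus $F$ has a continuous argument on $\{F\ne0\}$. Let $\theta\in C(\Sigma,\R)$ agree with this argument on $\{|F|\ge\varepsilon\}$. Since $Z_\theta$ meets $Z_{\pi(a)}$, $Z_{\pi(b)}$ and $Z_{\pi(a+b)}$, the ray from $0$ with argument $\zeta(\theta)$ meets all three lines. No ray from an interior point of a triangle does so.

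So $\zeta\pi$ defines a character on every context of $N(A)$. It is invariant under conjugation, since $C(\Sigma)$ is abelian. It is therefore a morphism of almost $C^*$-algebras $N(A)\to\mathbb{C}$. It is not additive, so it comes from no $*$-homomorphism.
\end{proof}

\section{Conclusions}

Two directions suggest themselves. The first is to weaken (G3). Proposition~\ref{prop:FF} shows that it cannot simply be dropped, but we do not know whether the continuity of the functional calculus follows from the other assumptions. The counterexample there is finite-dimensional, and one can ask whether enough normal states make (G3) redundant for von Neumann algebras.

The second concerns the form of the added data. We have encoded an orientation as a group law on the union of the unitary groups of the contexts. D\"oring and Harding asked more specifically about encoding it by a set-valued functor on the poset of contexts. It would be useful for the topos approach to have such a functor for which (G1)--(G3) become natural conditions on the spectral presheaf.

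\end{document}
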